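% Claude. Autonomous unpublished manuscript
\input amstex
\define\aut{\operatorname{Aut}}
\define\out{\operatorname{Out}}
\define\inn{\operatorname{Inn}}
\define\Hom{\operatorname{Hom}}
\define\lk{\operatorname{lk}}
\define\FR{\operatorname{FR}}
\define\OFR{\operatorname{OFR}}
\define\te{\tilde e}
\documentstyle{amsppt}
\TagsOnRight
\topmatter
\title
A Presentation and Finiteness Properties for the Automorphism Group of a Graph Product
\endtitle
\abstract
We give an explicit finite presentation of $\aut G$ for every graph product $G$ of finitely generated abelian groups. We also show that $\aut G$ and $\out G$ have subgroups of finite index with finite classifying spaces, even for virtually polycyclic vertex groups. For a much wider class of vertex groups, $\aut G$ is of type $F_n$ exactly when the automorphism groups of the vertex groups are. The method is adapted from M. Day and R. Wade [9].
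\endabstract
\endtopmatter
\document

\head
1. Introduction
\endhead
Let $\Gamma$ be a finite graph, without loops or multiple edges, on a vertex set $V$, and attach a non-trivial group $G_v$ to each vertex. The graph product $G$ is obtained from the free product of the $G_v$ by making $G_x$ and $G_y$ commute whenever $x$ and $y$ are adjacent. The link $\lk v$ is the set of neighbors of $v$, and its star is $v^\star=\lk v\cup\{v\}$.

We call the product {\it reduced\/} if distinct vertices have distinct stars and no $G_v$ is a non-trivial free product. For finitely generated vertex groups this can always be arranged. First replace each vertex by non-adjacent copies carrying its Grushko factors. Then merge vertices with equal stars into one vertex carrying the direct product of their groups. Abelian vertex groups stay abelian, and virtually polycyclic ones stay virtually polycyclic. From now on $G$ is reduced.

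A vertex $v$ is {\it free\/} if $G_v\simeq\Bbb Z$, and then $v$ also denotes a generator. Two {\it letters\/} $v,v^{-1}$ lie over a free vertex, and one letter $v$ lies over any other vertex. For a set $A$ of letters and $g\in G$, define a substitution $(A,g)$ as follows. If $v\in A$ is not free, it sends each $h\in G_v$ to $ghg^{-1}$. It sends a free $v$ to $gv$, $vg^{-1}$ or $gvg^{-1}$, according as $A$ contains $v$ only, $v^{-1}$ only, or both. It fixes the other vertex groups. An {\it $x$-block\/} is the set of letters over a connected component of $\Gamma\setminus x^\star$, except that a component consisting of one free vertex $v$ gives two blocks, $\{v\}$ and $\{v^{-1}\}$.

We use three kinds of automorphisms, composed as functions:
\roster
\item Local automorphisms, that is, those that permute the vertex groups. They form a group $\Lambda$, a finite extension of $\prod\aut G_v$.
\item Whitehead automorphisms $(A,g)$, where $g\in G_x$ and $A$ is a union of $x$-blocks.
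\item Twists $\tau_f$, where $v^\star\subsetneq x^\star$ and $f\in\Hom(G_v,Z(G_x))$. The twist sends $h\in G_v$ to $hf(h)$ and fixes the other vertex groups.
\endroster
Those in (2) and (3) are the {\it elementary\/} automorphisms with {\it multiplier\/} $x$. They generate a group $W_x$. We write $\iota_g$ for the inner automorphism $h\mapsto ghg^{-1}$.

Suppose that the vertex groups are abelian. Then $W_x$ is the direct product of the groups $\Hom(G_v,G_x)$ in (3) and of one copy of $G_x$ for each $x$-block. It contains $\iota_g$ for $g\in G_x$. In the relations below, $x\neq y$, and $\alpha\in W_x$ and $\beta\in W_y$ are elementary.
\roster
\item"(R1)" $\lambda\alpha\lambda^{-1}=\alpha'$ for $\lambda\in\Lambda$, where $\alpha'$ is this conjugate regarded as an element of $W_{\lambda(x)}$.
\item"(R2)" $\alpha\beta=\beta\alpha$ if $\alpha$ fixes $G_y$ and $\beta$ fixes $G_x$ pointwise. When $x,y$ are not adjacent, $\alpha=(A,g)$ and $\beta=(B,h)$, we also require $A\cap B=\emptyset$.
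\item"(R3)" $\tau_f\beta\tau_f^{-1}=\beta\beta^f$ for a twist with $f:G_y\to G_x$. Here $\beta^f\in W_x$ is given by $(B,h)^f=(B,f(h))$ and $(\tau_{f'})^f=\tau_{ff'}$.
\item"(R4)" $(\{a\},g)(B,a)(\{a\},g)^{-1}=(B,a)(B,g)$. Here $a$ is a letter over a free vertex $y$ with $\lk y\subset\lk x$, $g\in G_x$, and $B$ is a union of $y$-blocks with no letter over $x$.
\item"(R5)" $\alpha\iota_h\alpha^{-1}=\iota_g\iota_h\iota_{g'}$ whenever $h\in G_y$ and $\alpha(h)=ghg'$ with $g,g'\in G_x$.
\item"(R6)" $(\{b^{-1}\},a^{-1})(\{a^{-1}\},b)(\{b\},a)$ is the local automorphism $a\mapsto b^{-1}$, $b\mapsto a$, when $a,b$ lie over distinct free vertices with the same link.
\endroster

A group is of type $F_n$ if it has a classifying space with finitely many cells in each dimension up to $n$. It is of type $F$ if it has a finite classifying space, and of type $VF$ if a subgroup of finite index is of type $F$. Our results are the following.

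\proclaim{Main Theorem} Let $G$ be a graph product of finitely generated abelian groups, written in reduced form.
\roster
\item $\aut G$ is the quotient of the free product of $\Lambda$ and the $W_x$ by (R1)--(R6). It suffices to impose these relations for single blocks and for $\lambda,f,f',g,h$ in finite generating sets, so this is a finite presentation.
\item $\aut G$ and $\out G$ are of type $VF$. This remains true for virtually polycyclic vertex groups, and in particular for arbitrary finite ones.
\endroster
\endproclaim

\proclaim{Finiteness Theorem} Let $1\leq n\leq\infty$ and let $G$ be a reduced graph product. Suppose that each $G_v$ is of type $F_n$, has finitely generated center, and is a direct product of finitely many directly indecomposable groups. Then the following are equivalent: $\aut G$ is of type $F_n$; $\out G$ is of type $F_n$; every $\aut G_v$ is of type $F_n$.
\endproclaim

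Corredor and Gutierrez [5], extending Laurence [21], found generators for $\aut G$ in the abelian case. In [5], \S7 they conjectured that Day's work [8] on right-angled Artin groups extends to this case, with a finite presentation as the goal. Part (1) supplies that presentation, with relations modeled on those of [8]. Presentations were also known for right-angled Coxeter groups [24] and free products [14], [19]. Type $VF$ was known for $\out G$ when $G$ is a right-angled Artin group [9] and, under hypotheses on the factors, when $G$ is a free product [20]. Genevois and Martin [16] and, recently, Escalier and Horbez [10] have found generators for general vertex groups, and Fioravanti [13] has shown that special groups have finitely generated outer automorphism groups. To our knowledge, finite presentability was open for the class of groups in [5].

Both theorems come from the Restriction Theorem of \S5. We owe its plan to Day and Wade [9], who use relative automorphism groups, relative components and the restriction maps of [4] to obtain a subnormal series. Their argument begins with a generating set. Here we compute the image of a minimal restriction directly, and this is what allows arbitrary vertex groups.

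\head
2. Graphs
\endhead
We identify a subset $A\subset V$ with the subgraph it spans, and put $\lk A=\bigcap_{a\in A}\lk a$, with $\lk\emptyset=V$. The set $A$ is a {\it join\/} if $A=A_1\sqcup A_2$ with both parts non-empty and $A_2\subset\lk A_1$. A vertex $x\in A$ is {\it central\/} in $A$ if $A\subset x^\star$. A {\it factor\/} of $A$ is a component, with at least two vertices, of the complementary graph of $A$. Finally, let
$$
\Gamma_v=\cases
\{x:\lk v\subset x^\star\}& v\ \text{free}\\
\{x:v^\star\subset x^\star\}& v\ \text{not free.}
\endcases
$$

\proclaim{Lemma 2.1} Let $w\in\Gamma_v$, $w\neq v$. If $w$ is adjacent to $v$, then $v^\star\subsetneq w^\star$ and $v\notin\Gamma_w$. Otherwise $v$ is free and $\lk v\subset\lk w$. In both cases $\Gamma_w\subset\Gamma_v$.
\endproclaim
\demo{Proof} The first two assertions follow from the definition, since stars are distinct. Let $x\in\Gamma_w$. In the non-adjacent case $\lk v\subset\lk w\subset x^\star$. In the adjacent case $v\in\lk w\subset x^\star$, so $x\in v^\star\subset w^\star$, and therefore $v^\star\subset w^\star\subset x^\star$.\qed
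\enddemo

\head
3. Graph Products
\endhead
Let $G_A$ be the subgroup generated by the $G_v$ with $v\in A$, and let $\rho_A:G\to G_A$ be the retraction that kills the other vertex groups. Conjugates of the $G_A$ are called parabolic. We use the following standard facts; see [1], \S3.
\roster
\item"(G1)" The normalizer of $G_A$ is $G_A\times G_{\lk A}$ and its centralizer is $C(G_A)=Z(G_A)\times G_{\lk A}$. The center $Z(G_A)$ is the product of the $Z(G_x)$ with $x$ central in $A$.
\item"(G2)" A conjugate of $G_A$ and a conjugate of $G_B$ intersect in a conjugate of $G_C$, for some $C\subset A\cap B$.
\item"(G3)" If $gG_Ag^{-1}\subset G_B$, then $A\subset B$ and $g\in G_BG_{\lk A}$. If $A=B$, the inclusion is an equality.
\endroster
Thus chains of parabolic subgroups have bounded length, and any intersection of parabolic subgroups is parabolic. The next lemma is known (compare [15]). It does not require the product to be reduced.

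\proclaim{Product Lemma} A subgroup $D=D_1\times D_2$ of $G$, with both $D_i\neq1$, is conjugate into some $G_A$ where $A$ is a join or a single vertex.
\endproclaim
\demo{Proof} We may assume that $D$ lies in no proper parabolic subgroup. Suppose that $V$ is neither a join nor a vertex. By (G1), the only parabolic subgroups normalized by $D$ are $1$ and $G$. Hence the smallest parabolic subgroup containing $D_i$ is $G$.

Choose a vertex $v$ and consider the tree of the splitting $G=G_{v^\star}\ast_{G_{\lk v}}G_{V\setminus v}$. Its vertex stabilizers are proper parabolic subgroups, so $D_i$ fixes no vertex. If all elements of $D_i$ were elliptic, each would fix a subray of one given ray. The pointwise stabilizers of these subrays form a chain of parabolic subgroups, so $D_i$ would fix a subray. Hence $D_i$ contains a hyperbolic element $d_i$.

Since $D_1$ and $D_2$ commute, $d_1$ and $d_2$ have a common axis, which $D$ preserves. Its pointwise stabilizer is a proper parabolic subgroup normalized by $D$, so it is trivial. Then $d_1$ and $d_2$ have a common non-trivial power, contradicting $D_1\cap D_2=1$.\qed
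\enddemo

\subhead Invariant Sets
\endsubhead
Let $\inn G\subset\Cal A\subset\aut G$ be a subgroup.

\definition{Definition 3.1} A set $A\subset V$ is {\it invariant\/} if every $\phi\in\Cal A$ maps $G_A$ onto a conjugate of $G_A$. It is {\it inert\/} if every $\phi\in\Cal A$ agrees on $G_A$ with an inner automorphism of $G$. A vertex $v$ is inert if $\{v\}$ is.
\enddefinition

By (G3), applied to $\phi$ and $\phi^{-1}$, we may replace ``onto'' by ``into''. Subsets of inert sets are inert, and inert sets are invariant. If $A$ is invariant, (G1) gives a restriction homomorphism $\Cal A\to\out G_A$, which is trivial exactly when $A$ is inert.

\proclaim{Invariance Lemma} If $A$ and $B$ are invariant, so are $A\cap B$ and $A\cup B\cup\lk(A\cap B)$.
\endproclaim
\demo{Proof} The set $I=A\cap B$ is invariant by (G2). Compose $\phi\in\Cal A$ with an inner automorphism so that $\phi(G_I)=G_I$. Then $\phi$ preserves the normalizer $G_{I\cup\lk I}$. If $\phi(G_A)=gG_Ag^{-1}$, then $g^{-1}G_Ig\subset G_A$, so $g\in G_{\lk I}G_A$ by (G3). Thus $\phi(G_A)\subset G_{A\cup\lk I}$, and likewise for $B$.\qed
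\enddemo

Let $\hat v$ be the smallest invariant set containing $v$. We call $\Cal A$ {\it admissible\/} if $\hat v\subset\Gamma_v$ for all $v$. This property passes to subgroups containing $\inn G$. For a family $\Cal P$ of subsets of $V$, let $\aut(G;\Cal P)$ consist of the automorphisms that preserve the conjugacy class of $G_A$ for each $A\in\Cal P$. Rigidity results related to the next one appear in [15] and [10].

\proclaim{Proposition 3.2} If each $G_v$ is a direct product of finitely many directly indecomposable groups, then some $\aut(G;\Cal P_0)$ is admissible and has finite index in $\aut G$.
\endproclaim
\demo{Proof} Say that $A\subset\Delta$ is almost invariant in $\Delta$ if the conjugacy class of $G_A$ has a finite orbit under $\aut G_\Delta$. The restriction homomorphisms show that this relation is transitive.

Claim 1. If $B$ is a factor of $\Delta$, then $\Delta\setminus B$ is almost invariant in $\Delta$.

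The groups of the factors of $\Delta$ are centerless by (G1) and directly indecomposable by the Product Lemma. So we can write $G_\Delta=D_1\times\cdots\times D_r$ with all $D_j$ directly indecomposable. Let $\phi\in\aut G_\Delta$. The images of the $D_j$ under $\rho_B\phi$ commute with one another and generate $G_B$. Hence all but one, say that of $D_1$, are trivial. The projection of $\phi^{-1}(G_B)$ to $D_1$ is a normal complement to $D_1\cap\ker\rho_B\phi$, so this intersection is trivial. Thus $\phi^{-1}(G_{\Delta\setminus B})=\ker\rho_B\phi=D_2\times\cdots\times D_r$, and there are at most $r$ possibilities for this subgroup.

Claim 2. Let $B$ be a factor and let $S\subset B$ be an edge or a non-free vertex. Then $S$ lies in a proper subset $B'$ of $B$ that is almost invariant in $B$.

The group of a connected subgraph is freely indecomposable. So, if $B$ is disconnected, the Kurosh theorem allows us to take the component containing $S$. If $B$ is connected, take a maximal join in $B$ containing $S$. Indeed, by the Product Lemma and (G3), the conjugates of the groups of maximal joins are exactly the subgroups of $G_B$ that are maximal among non-trivial direct products.

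Now let $\Cal P_0$ be the family of almost invariant subsets of $V$. Then $\aut(G;\Cal P_0)$ has finite index, and $\Cal P_0$ is its family of invariant sets. Let $S$ be an edge or a non-free vertex, and let $\Delta$ be the smallest invariant set containing $S$. No factor $B$ of $\Delta$ contains $S$. Otherwise, as $G_B=G_\Delta/G_{\Delta\setminus B}$, the two claims would make $(\Delta\setminus B)\cup B'$ a smaller invariant set containing $S$.

For $S=\{v\}$ this says that $\hat v\subset v^\star$ when $v$ is not free. Let $S=\{u,v\}$ be an edge. If $u$ is central in $\Delta$, then $\hat v\subset\Delta\subset u^\star$. If $u$ lies in a factor $B$, then $v\notin B$ and $\hat v\subset\Delta\setminus B\subset u^\star$. So $\lk v\subset x^\star$ for every $x\in\hat v$. Together these give $\hat v\subset\Gamma_v$.\qed
\enddemo

\head
4. Free Products
\endhead
Here we collect two known theorems. Let $H=H_1\ast\cdots\ast H_s\ast F(M)$, where the $H_i$ are non-trivial and finitely generated and $F(M)$ is free on a finite set $M$. The Fouxe-Rabinovitch group $\FR(H)$ consists of the automorphisms that agree on each $H_i$ with an inner automorphism of $H$. We put $\OFR(H)=\FR(H)/\inn H$.

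The {\it pieces\/} of $H$ are the $H_i$ and the groups $\langle v\rangle$, $v\in M$. The {\it symbol\/} $i$ belongs to $H_i$, and the symbols $v^{\pm1}$ belong to $\langle v\rangle$. Let $g$ lie in a piece. Then $e_i(g)$ conjugates $H_i$ by $g$ and fixes the other pieces. If $a\in M^{\pm1}$ belongs to a different piece, $e_a(g)$ sends $a$ to $ga$ and fixes the other pieces. We call $e_\ell(g)$ {\it proper\/} if $\ell$ does not belong to the piece of $g$. Let $\Phi_0$ be the direct product of the groups $\inn H_i=e_i(H_i)$ and the group of signed permutations of $M$.

\proclaim{Theorem 4.1} (See [14], [19], and [18] for $s=0$.) The group $\FR(H)$ is generated by $\Phi_0$ and the proper $e_\ell(g)$, with the following defining relations. In them $a,b\in M^{\pm1}$, and all displayed terms are proper except $e_i(g^{-1})$ in (F5).
\roster
\item"(F1)" The relations of $\Phi_0$, its action by conjugation on the $e_\ell(g)$, and $e_\ell(g)e_\ell(h)=e_\ell(hg)$ for $g,h$ in one piece.
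\item"(F2)" $e_\ell(g)$ and $e_m(h)$ commute if $\ell\neq m$ and neither symbol belongs to the piece of $g$ or of $h$.
\item"(F3)" $e_i(g)e_\ell(g)$ commutes with $e_\ell(h)$ for $h\in H_i$.
\item"(F4)" $e_a(g)e_\ell(a)e_a(g)^{-1}=e_\ell(a)e_\ell(g)$.
\item"(F5)" $e_i(a)e_a(g)e_i(a)^{-1}=e_i(g^{-1})e_{a^{-1}}(g^{-1})$ for $g\in H_i$.
\item"(F6)" $e_{b^{-1}}(a^{-1})e_{a^{-1}}(b)e_b(a)$ is the signed permutation $a\mapsto b^{-1}$, $b\mapsto a$.
\endroster
\endproclaim

The classical statement is for a Grushko decomposition. It presents $\aut H$, with the group $\Phi$ of all factor and permutation automorphisms in place of $\Phi_0$. Our version follows in two steps. Let $U(H)$ be the group presented above. The group $\Phi$ acts on $U(H)$, extending conjugation by $\Phi_0$, and the classical presentation defines $(U(H)\rtimes\Phi)/\{(\phi,\phi^{-1}):\phi\in\Phi_0\}$. So $U(H)$ embeds in $\aut H$, with image $\FR(H)$ because $\Phi\cap\FR(H)=\Phi_0$. For arbitrary $H_i$, replace each $H_i$ by $H_i\times\Bbb Z/2$ to obtain a Grushko decomposition of a group $H'$. An element of $\FR(H)$ extends to $H'$ by using the same conjugators, which are unique modulo the $Z(H_i)$. This exhibits $U(H)\to\FR(H)$ as a retract of the isomorphism $U(H')\to\FR(H')$.

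\proclaim{Theorem 4.2} (See [20], \S\S4--5, with [6] for $s=0$ and [22] for the stabilizers.) If $H$ has at least two pieces, $\OFR(H)$ acts cocompactly on a contractible simplicial complex, the spine of outer space. The stabilizer of a simplex fixes it pointwise and acts on a finite connected graph $Y$. This action fixes $s$ marked vertices, among which are all terminal vertices, and the first homology of $Y$ is an equivariant quotient of that of $H$. The kernel of the action on $Y$ is
$$
T\simeq\prod_i H_i^{d_i}/Z(H_i),\tag4.1
$$
where $d_i\geq1$ and the centers are embedded diagonally.
\endproclaim
If $H$ has only one piece, $\OFR(H)$ has order at most 2.

\head
5. The Restriction Theorem
\endhead
In this section the vertex groups are finitely generated, and we fix $\Cal P_0$ with $\aut(G;\Cal P_0)$ admissible. Let $v$ be a non-free vertex. Then $\hat v$ is complete and, by Lemma 2.1, $\hat v\setminus v$ is the union of the invariant sets $\hat w$, $w\in\hat v\setminus v$. So the restriction of an automorphism to $G_{\hat v}$ preserves $G_{\hat v\setminus v}$ and induces an automorphism of $G_v$. This defines a homomorphism
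$$
\mu:\aut(G;\Cal P_0)\to\prod_{v\ \text{not free}}\out G_v,
$$
whose coordinates are the classes of the maps $\rho_v\phi\restriction G_v$. It is onto, since automorphisms of $G_v$ extend to local automorphisms. Let $K=\ker\mu$.

\definition{Definition 5.1} Given families $\Cal P$ and $\Cal I$ of subsets of $V$, consider the $\phi\in K\cap\aut(G;\Cal P)$ that agree with an inner automorphism on each $G_A$, $A\in\Cal I$. They form a group, which we call a {\it relative group}.
\enddefinition

Fix a relative group $\Cal A$. It is admissible. The words invariant and inert, and the sets $\hat v$, now refer to $\Cal A$. For $y,z\notin x^\star$, write $y\sim_xz$ if $y=z$ or if some invariant set contains $y$ and $z$ but not $x$.

\proclaim{Lemma 5.2} The relation $\sim_x$ is an equivalence relation on $V\setminus x^\star$, and adjacent vertices are equivalent.
\endproclaim
\demo{Proof} If invariant sets $A$ and $B$ omit $x$ and share a vertex outside $x^\star$, then $A\cup B\cup\lk(A\cap B)$ omits $x$. This gives transitivity. Let $y,z\notin x^\star$ be adjacent. Since $\hat y\subset\Gamma_y\subset z^\star$, the invariant set $\hat y\cup\lk\hat y$ contains $z$. It omits $x$, because it lies in $z^\star\cup y^\star$.\qed
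\enddemo

We call the equivalence classes {\it $x$-classes}. If $x\in\hat v\setminus v^\star$, then $\{v\}$ is an $x$-class, $v$ is free and $\lk v\subset\lk x$. In that case $\{v\}$ and $\{v^{-1}\}$ are called {\it $\Cal A$-blocks for $x$}. For any other $x$-class, the set of all letters over it is an $\Cal A$-block for $x$. Every $\Cal A$-block is a union of $x$-blocks.

\proclaim{Lemma 5.3} The group $\Cal A$ contains:
\roster
\item every twist from $G_v$ to $Z(G_x)$ with $x\in\hat v\cap\lk v$;
\item every signed permutation of a set of free, non-inert vertices $v$ with the same $\hat v$;
\item every $(A,g)$ with $g\in G_x$ and $A$ an $\Cal A$-block for $x$, provided that $g\in Z(G_x)$ or that no pair $\{x,y\}$ with $y$ under $A$ is inert.
\endroster
\endproclaim
\demo{Proof} For each of these automorphisms and each non-free $w$, the map $\rho_w\phi\restriction G_w$ is the identity. So we need only examine invariant and inert sets. In (1), and in (3) when $A$ lies over a vertex $v$ with $x\in\hat v$, only $G_v$ is moved. Invariant sets containing $v$ contain $x$, and inert sets omit $v$, so these cases are clear. In (2) the vertices have equal links by Lemma 2.1. An invariant set contains all or none of them, and an inert set contains none.

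Now let $A$ consist of all letters over an $x$-class, and let $E$ be invariant. If $x\notin E$, then $E\setminus x^\star$ lies in one $x$-class, so $(A,g)$ agrees with $1$ or $\iota_g$ on $G_E$. If $x\in E$, then $(A,g)$ preserves $G_E$. If moreover $E$ is inert, then $E\setminus x$ is invariant, so $(A,g)$ agrees with $1$ or $\iota_g$ on $G_{E\setminus x}$. When it is not the identity there, the proviso makes $g$ central in $G_x$, so it agrees with $\iota_g$ on all of $G_E$.\qed
\enddemo

Suppose $\Cal A\neq\inn G$. Let $\Delta$ be minimal among the invariant sets that are not inert, and let $Q\neq1$ be the image of $\Cal A$ in $\out G_\Delta$. Let $M$ be the set of non-inert vertices of $\Delta$, and let $L$ be the set of their neighbors in $\Delta$. Let $R_1,\dots,R_s$ be the maximal non-empty inert subsets of $\Delta\setminus(M\cup L)$.

\proclaim{Restriction Theorem} One of the following holds.
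\roster
\item"(I)" $G_\Delta=G_L\times H$ with $H=G_{R_1}\ast\cdots\ast G_{R_s}\ast G_M$, and there is an exact sequence
$$
1\to\Hom(G_M,Z(G_L))\to Q\to\OFR(H)\to1.
$$
Here either $G_M=F(M)$, or $H=G_M=G_v$ for a non-free $v$ and the last group is to be read as $1$.
\item"(II)" Some vertex group is non-abelian, $M=\emptyset$, and $Q\simeq\inn G_{R_i}$ for some $i$.
\item"(III)" $M=\emptyset$ and $Q\simeq\prod_{x\in X}Z(G_x)$, where $X$ is the set of $x\in\Delta$ such that $\Delta$ meets more than one $x$-class. The set $X$ is complete. For $x\in X$, exactly two $x$-classes meet $\Delta$, and the factor $Z(G_x)$ acts by conjugating one of them.
\endroster
If $M=\emptyset$, then $\Delta$ has no central vertex.
\endproclaim
\demo{Proof} By minimality,
$$
\text{if $E$ is invariant and $\Delta\not\subset E$, then $E\cap\Delta$ is inert.}\tag5.1
$$
We represent elements of $Q$ by automorphisms $\phi\in\Cal A$ with $\phi(G_\Delta)=G_\Delta$. Applying $\rho_\Delta$ shows that, on the group of an inert subset of $\Delta$, such a $\phi$ is conjugation by an element of $G_\Delta$.

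If $v\in M$, then $\hat v=\Delta$ by (5.1), so $\Delta\subset\Gamma_v$. Hence the vertices of $L$ are central in $\Delta$. By Lemma 2.1, no two vertices of $M$ are adjacent, so the vertices of $L$ are inert. Also $v$ is free unless $\Delta=L\cup\{v\}$.

If $M=\emptyset$, then $|\Delta|\geq2$ and $\Delta$ is not a join. For suppose it is the join of $\Delta_1$ and $\Delta_2$. Each $\phi$ conjugates each vertex group within $G_\Delta$, so it preserves both $G_{\Delta_i}$. Then both $\Delta_i$ are inert by (5.1), and so is $\Delta$, a contradiction. This proves the last assertion.

{\it Case 1: the $R_i$ are pairwise disjoint.} For $y\in R_i$, the invariant set $y^\star$ does not contain $\Delta$, so $y^\star\cap\Delta$ is inert. Thus no edge joins distinct $R_i$, and $G_\Delta=G_L\times H$ as stated. Let $x\in\Delta\setminus L$. Each $R_i\setminus x$ is invariant, and by (5.1) two distinct $x$-equivalent vertices of $\Delta$ form an inert pair. Therefore
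$$
\gathered
\text{the $x$-classes meet $\Delta$ in the sets $R_i\setminus x^\star$}\\
\text{and in the single vertices of $M\setminus x$.}
\endgathered\tag5.2
$$

We may take $\phi$ to be the identity on $G_L$. Then $\phi(h)=f(h)\psi(h)$ for $h\in H$, where $\psi\in\aut H$ and $f:H\to Z(G_L)$ is a homomorphism killing the $G_{R_i}$. Distinct $f$ give distinct outer classes. By Lemma 5.3(1), every such $f$ occurs with $\psi=1$. So the kernel of $Q\to\out H$ is $\Hom(G_M,Z(G_L))$. If $H=G_M=G_v$ with $v$ not free, then $\psi$ is inner because $\phi\in K$, and (I) holds. Otherwise $\psi\in\FR(H)$.

By Theorem 4.1, $\OFR(H)$ is generated by the signed permutations and the proper $e_\ell(g)$ with $g$ in a vertex group $G_x$. Indeed, an improper $e_i(g)$ is a product of proper ones modulo $\iota_g$. By Lemma 5.3, the signed permutations and the $e_a(g)$ are induced by elements of $\Cal A$. By (5.2), a proper $e_i(g)$ is induced by conjugating the $x$-class $C$ that contains $R_i$. If all these conjugations lie in $\Cal A$, we have (I).

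Suppose that one does not. By Lemma 5.3(3), $G_x$ is non-abelian and $\{x,y\}$ is inert for some $y\in C$. Choose $r\in R_i$ and an invariant set $E$ containing $r$ and $y$ but not $x$. Apply the Invariance Lemma to $E$ and $\{y\}$, and then to $E$ and $\{x,y\}$. It shows that $E'=E\cup\lk y$, which omits $x$, and $E'\cup\{x\}$ are invariant. Since $\{x,r\}$ is not inert, (5.1) gives $\Delta\subset E'\cup\{x\}$, and then $\Delta\setminus x=\Delta\cap E'$ is inert. Thus $M=L=\emptyset$ and
$$
H=G_x\ast G_{R_i},\qquad\OFR(H)=\inn G_x\times\inn G_{R_i}.
$$

Let $\phi\in\Cal A$ agree with $\iota_a$ on $G_{\{x,y\}}$ and with $\iota_b$ on $G_r$. Its first coordinate is $\rho_x(b^{-1}a)$ modulo $Z(G_x)$. If $\phi(G_E)=cG_Ec^{-1}$, then conjugators for $G_r$ and $G_y$ can be chosen in $cG_E$. Since $\rho_x$ kills $G_E$, $C(G_r)$ and $C(G_y)$, we get $\rho_x(a)=\rho_x(c)=\rho_x(b)$. So the first coordinate vanishes on $Q$. The second factor is generated by the conjugations of $G_x$ by the vertex groups of $R_i$. If one of these failed to lift to $\Cal A$, the same argument would show that the second coordinate vanishes too, whereas $Q\neq1$. Hence (II) holds.

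{\it Case 2: say $I=R_1\cap R_2\neq\emptyset$.} Since $R_1\cup R_2$ is not inert, (5.1) shows that the invariant set $R_1\cup R_2\cup\lk I$ contains $\Delta$. It misses $M$, so $M=L=\emptyset$.

Claim: $J=\Delta\cap\lk I$ is empty.

Otherwise we may assume $J\not\subset R_1$. The set $R_1\cup J$ is invariant and not inert, so it equals $\Delta$. The invariant set $I\cup J$ is a join, so it is a proper subset of $\Delta$, hence inert. Take $\phi$ to be the identity on $G_{R_1}$. On $G_{I\cup J}$ it is conjugation by an element of $G_\Delta\cap C(G_I)=Z(G_I)\times G_J$, so it preserves $G_J$. Therefore $\Delta\setminus I=(R_1\setminus I)\cup J$ is invariant, hence inert. Let $\phi$ agree with $\iota_h$ on its group. Then $h$ centralizes $G_{R_1\setminus I}$, and by (G1) so does $h'=\rho_J(h)$. Moreover $h'$ centralizes $G_I$, and $\phi=\rho_J\phi$ agrees with $\iota_{h'}$ on $G_J$. So $\phi=\iota_{h'}$ on $G_\Delta$. This contradicts $Q\neq1$ and proves the claim.

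Thus $\Delta=R_1\cup R_2$. For $x\in\Delta$, each of $R_1\setminus x^\star$ and $R_2\setminus x^\star$ lies in one $x$-class. So $x\in X$ exactly when both sets are non-empty and their classes differ. This forces $I\subset x^\star$, so $x$ is a central vertex of $I$ by the claim. For $g\in Z(G_x)$, conjugation of the second class by $g$ lies in $\Cal A$. It is the identity on $G_{R_1}$ and agrees with $\iota_g$ on $G_{R_2}$. We obtain a homomorphism $\prod_{x\in X}Z(G_x)\to Q$.

Any element of $Q$ has a representative $\phi$ that is the identity on $G_{R_1}$ and agrees with some $\iota_g$ on $G_{R_2}$, where $g\in G_\Delta\cap C(G_I)=Z(G_I)$. Let $x$ be central in $I$, and suppose $a\in R_1\setminus x^\star$ and $b\in R_2\setminus x^\star$. If $\phi$ agrees with an inner automorphism on $G_{\{a,b\}}$, then $g\in C(G_a)C(G_b)$, so $\rho_x(g)=1$. This proves that our homomorphism is injective. It also gives $\rho_x(g)=1$ when $a\sim_xb$, since $\{a,b\}$ is then inert. Finally, if $R_1$ or $R_2$ lies in $x^\star$, deleting the coordinate $\rho_x(g)$ from $g$ does not change the outer class. So the homomorphism is onto, and (III) holds.\qed
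\enddemo

\proclaim{Corollary 5.4} Every relative group has a finite series of relative groups $\Cal A=\Cal A_0\triangleright\Cal A_1\triangleright\cdots\triangleright\Cal A_t=\inn G$ whose quotients are as in (I), (II) or (III).
\endproclaim
\demo{Proof} The kernel of $\Cal A\to Q$ is the relative group obtained by adding $\Delta$ to $\Cal I$. It has more inert sets than $\Cal A$, so the process stops.\qed
\enddemo

\head
6. Finiteness Properties
\endhead
We use the following facts from [17], Chapter 7. If a normal subgroup $N$ of $D$ is of type $F_n$, then $D$ is of type $F_n$ if and only if $D/N$ is. Type $F_n$ passes to retracts and is a commensurability invariant. Type $F$ passes to extensions and to subgroups of finite index. Finally, suppose a group acts cocompactly on a contractible complex, with cell stabilizers fixing their cells. If these stabilizers are all of type $F_n$, or all of type $F$, then so is the group.

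A graph product acts in this way on a CAT(0) complex, and the stabilizers are the conjugates of the $G_A$ with $A$ complete [7]. In particular, a graph product of groups of type $F_n$ is of type $F_n$. By (G1), $\inn G_A$ is again a graph product, obtained by replacing $G_x$ by $G_x/Z(G_x)$ at the central vertices of $A$.

\demo{Proof of the Finiteness Theorem} Choose $\Cal P_0$ by Proposition 3.2. Each $G_v/Z(G_v)$ is of type $F_n$, hence so are all $G_A$ and $\inn G_A$. The group $G_A^d/Z(G_A)$ has a normal subgroup $G_A^{d-1}$ with quotient $\inn G_A$. So Theorem 4.2 shows that the groups $\OFR(H)$ in (I) are of type $F_n$. The abelian groups in (I) and (III) are finitely generated. By Corollary 5.4, $K$ is of type $F_n$.

Consequently $\aut G$ is of type $F_n$ if and only if the image of $\mu$ is, that is, if and only if every $\out G_v$ is. Since $\inn G$ and the $\inn G_v$ are of type $F_n$, we may exchange $\aut$ and $\out$ on either side.\qed
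\enddemo

\subhead Type $VF$
\endsubhead
Let $\Cal C$ be the class of graph products of virtually polycyclic groups. A virtually polycyclic group is conjugacy separable and has finitely many conjugacy classes of finite subgroups [25]. It is of type $F$ when torsion-free ([23], Example 5.26). Its outer automorphism group is arithmetic [2], hence of type $VF$ [3]. The action on the CAT(0) complex now shows that a group in $\Cal C$ has finitely many conjugacy classes of torsion elements, and that its torsion-free subgroups of finite index are of type $F$.

We also need two theorems of Ferov. Graph products of conjugacy separable groups are conjugacy separable [11]. If a finite graph has no central vertex, an automorphism of the graph product that fixes every conjugacy class is inner [12].

For $D\in\Cal C$ and $m\geq3$, let $D(m)$ be the intersection of the kernels of all homomorphisms from $D$ to groups of order at most $m$. For $S\subset\out D$, let $S[m]$ be the kernel of $S\to\out(D/D(m))$. It is normal of finite index, and it decreases as $m$ grows. A retraction $D\to D'$ maps $D(m)$ into $D'(m)$. Hence the restriction maps, and the map $Q\to\out H$ in (I), respect these subgroups.

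\proclaim{Lemma 6.1} Let $D\in\Cal C$ and let $S\subset\out D$ be isomorphic to a group in $\Cal C$. If every non-trivial element of $S$ moves a conjugacy class of $D$, then $S[m]$ is of type $F$ for large $m$.
\endproclaim
\demo{Proof} By conjugacy separability, each non-trivial element of $S$ lies outside $S[m]$ for large $m$. As $S$ has finitely many conjugacy classes of torsion elements, $S[m]$ is eventually torsion-free.\qed
\enddemo

\demo{Proof of part (2) of the Main Theorem} Let $G\in\Cal C$. The maximal condition on subgroups of the $G_v$ allows us to apply Proposition 3.2. We first show that $Q[m]$ is of type $F$ for large $m$, for each $Q$ in the Restriction Theorem. In (II) and (III) this follows from Lemma 6.1, since $\Delta$ has no central vertex. In (I) the lemma applies to $\Hom(G_M,Z(G_L))$, since $f(h)h$ is not conjugate to $h$ when $f(h)\neq1$.

It remains to treat $\OFR(H)[m]$. This group is trivial if $H$ has one piece. Otherwise, an element of it that stabilizes a simplex in Theorem 4.2 acts on $Y$ with finite order, and trivially on homology modulo 3. So it is trivial on integral homology. It also fixes the marked vertices, which include the terminal ones, and there is a marked vertex if $Y$ has rank at most 1. Such a graph automorphism is the identity. Thus the stabilizers are the groups $T[m]$, with $T$ as in (4.1). Write $H_i=D_i\times H_i'$, where $D_i$ is the product of the groups of the central vertices of $R_i$. Then
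$$
T\simeq\prod_i\bigl(D_i^{d_i}/Z(D_i)\bigr)\times(H_i')^{d_i}
$$
lies in $\Cal C$. By Lemma 6.1 and cocompactness, $\OFR(H)[m]$ is of type $F$ for large $m$, and so is $Q[m]$.

Intersect the series for $K/\inn G$ from Corollary 5.4 with $(\out G)[m]$. Each new quotient has finite index in the corresponding $Q[m]$. So $(K/\inn G)[m]$ is of type $F$ for large $m$. Choose a subgroup of finite index and type $F$ in the image of $\mu$. Its preimage $O$ in $(\aut(G;\Cal P_0)/\inn G)[m]$ is of type $F$ and has finite index in $\out G$.

Finally, consider the automorphisms that act trivially on $G/G(m')$ and whose outer class lies in $O$. They form a subgroup of finite index in $\aut G$. Since $G$ is residually finite and $\inn G\in\Cal C$, its intersection with $\inn G$ is torsion-free, hence of type $F$, for large $m'$. So this subgroup is of type $F$.\qed
\enddemo

\head
7. Whitehead Automorphisms
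\endhead
Now the vertex groups are finitely generated abelian. We take $\Cal P_0=\{\Gamma_v:v\in V\}$, so that $\aut(G;\Cal P_0)$ is admissible. Let $P$ be the group of signed permutations of the free vertices that send each vertex to one with the same link. It is normal in $\Lambda$.

\proclaim{Lemma 7.1} The relations (R1)--(R6) hold in $\aut G$. Moreover $W_x\subset K$ and $\Lambda\cap K=P$.
\endproclaim
\demo{Proof} The relations are checked by evaluation on the vertex groups, and three points need comment. In (R2), let $x,y$ be non-adjacent and let $\alpha$ be a twist of $G_v$. Then $v$ and $x$ lie in one component of $\Gamma\setminus y^\star$, so $\beta$ fixes $G_v$. In (R3) we have $y^\star\subset x^\star$, so the letters of $B$ outside $x^\star$ form a union of $x$-blocks. The other letters contribute nothing to $(B,f(h))$, except for single letters over free vertices $v\in\lk x$ with $\lk v\subset\lk y$, which contribute twists. So $\beta^f\in W_x$. In (R4), a component of $\Gamma\setminus y^\star$ not containing $x$ is also a component of $\Gamma\setminus x^\star$, so $(B,g)\in W_x$.

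If $x\in\Gamma_v$, then $W_x$ preserves $G_{\Gamma_v}$. Suppose $x\notin\Gamma_v$. By Lemma 2.1, $x\notin\Gamma_w$ for all $w\in\Gamma_v$. So no twist with multiplier $x$ moves $G_w$, and the letters over $w$ are not divided between two $x$-blocks. Also $\Gamma_v\setminus x^\star$ lies in one component of $\Gamma\setminus x^\star$, because $\Gamma_v$ is complete or lies in $u^\star$ for some $u\in\lk v\setminus x^\star$. So $W_x$ acts on $G_{\Gamma_v}$ by conjugations. Since $\mu$ kills elementary automorphisms, $W_x\subset K$.

Lemma 2.1 gives $P\subset K$. If $\lambda\in\Lambda\cap K$, then $\Gamma_{\lambda(v)}=\lambda(\Gamma_v)=\Gamma_v$. By Lemma 2.1, either $\lambda(v)=v$, or both vertices are free and have the same link. Since $\mu(\lambda)=1$, we get $\lambda\in P$.\qed
\enddemo

In the next two lemmas $\Cal A$ is a relative group.

\proclaim{Lemma 7.2} Let $\alpha\in W_x$ and $E\subset V$.
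\roster
\item If $\alpha$ agrees with $\iota_c$ on $G_E$, it agrees there with $\iota_{\rho_x(c)}$.
\item If $\alpha\in\Cal A$ and $E$ is invariant and omits $x$, then $\alpha$ agrees with an inner automorphism on $G_E$.
\item $W_x\cap\Cal A$ is generated by the $(A,g)$ with $A$ an $\Cal A$-block for $x$, and the twists of the $G_v$ with $x\in\hat v$.
\endroster
\endproclaim
\demo{Proof} Let $v\in E\setminus x$ and $h\in G_v$, with $h=v$ if $v$ is free. Then $\alpha(h)=ghg'$ with $g,g'\in G_x$. In (1), applying $\rho_x$ gives $gg'=1$. If $v\notin x^\star$ and $h\neq1$, then $g^{-1}c\in C(G_v)$, so $g=\rho_x(c)$. This proves (1). In (2), $\rho_E\alpha$ is the identity on $G_E$. So, if $\alpha(G_E)=cG_Ec^{-1}$, then $\alpha$ is conjugation by $c\rho_E(c)^{-1}$ on $G_E$. By (1) and (2), an element of $W_x\cap\Cal A$ uses a single element of $G_x$ on each $\Cal A$-block, and it does not twist $G_v$ unless $x\in\hat v$. With Lemma 5.3 this gives (3).\qed
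\enddemo

\proclaim{Lemma 7.3} Let $x\neq y$ be non-adjacent. Let $A$ be an $\Cal A$-block for $x$ with no letter over $y$, and let $B$ be an $\Cal A$-block for $y$. If $A$ meets $B$, then $A\subset B$.
\endproclaim
\demo{Proof} We may assume that $A$ has more than one letter. Let $u$ lie under a common letter, and let $u'$ be any vertex under $A$, possibly $u$. Some invariant set $E$ contains $u,u'$ and omits $x$. Since $y$ is not in their $x$-class, $E$ omits $y$, and $u'\notin y^\star$ by Lemma 5.2. Thus $u\sim_yu'$ and $y\notin\hat u$, so all letters over $u'$ lie in $B$.\qed
\enddemo

\subhead The Presentation
\endsubhead
Let $\Cal W$ be the group presented in the Main Theorem. For a relative group $\Cal A$, let $\Cal W(\Cal A)$ be the subgroup of $\Cal W$ generated by $P\cap\Cal A$ and the groups $W_x\cap\Cal A$.

By (R2), $g\mapsto\iota_g$ extends from the vertex groups to a homomorphism $G\to\Cal W$, which kills $Z(G)$. Its image therefore maps isomorphically onto $\inn G$. This image is normal by (R1) and (R5). It equals $\Cal W(\inn G)$, by Lemma 7.2(1) and because $P\cap\inn G=1$. We also note a consequence of (R2) and (R3) in $\Cal W$, for adjacent $x$ and $y$:
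$$
\text{an elementary $\beta\in W_y$ that fixes $G_x$ normalizes $W_x$.}\tag7.1
$$
Since $x^\star\neq y^\star$, it follows that one of $W_x$, $W_y$ normalizes the other.

\proclaim{Theorem 7.4} For every relative group $\Cal A$, the map $\Cal W(\Cal A)\to\Cal A$ is injective.
\endproclaim
\demo{Proof} We use induction along the series of Corollary 5.4; the case $\Cal A=\inn G$ has just been settled. Let $\Delta$ and $Q$ be as in the Restriction Theorem, and let $\Cal A'$ be the kernel of $\Cal A\to Q$. Two claims complete the induction.

Claim 1. $\Cal W(\Cal A')$ is normal in $\Cal W(\Cal A)$.

By (R1), $P\cap\Cal A$ normalizes it. If $x\notin\Delta$, then $W_x\cap\Cal A\subset\Cal A'$ by Lemma 7.2(2). So let $x\in\Delta$ and $\alpha\in W_x\cap\Cal A$, and let $\beta$ be a generator of $\Cal W(\Cal A')$. If $\beta\in P$, it fixes the vertices of $\Delta$ and so normalizes $W_x$. If $\beta\in W_y$ with $y\in x^\star$, one of $W_x$, $W_y$ normalizes the other. In these cases $[\alpha,\beta]$ equals, in $\Cal W$, an element of $W_x$ or $W_y$. That element lies in $\Cal A'$, since $\Cal A'$ is normal in $\Cal A$.

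Now let $y\notin x^\star$. We show that $W_x\cap\Cal A$ normalizes the subgroup generated by $\Cal W(\inn G)$, $W_x\cap\Cal A'$ and $W_y\cap\Cal A'$. We work modulo $\Cal W(\inn G)$. By Lemma 7.2, $W_y\cap\Cal A'$ is then generated by twists of vertex groups outside $\Delta$, and by the $(B,h)$ with $B$ an $\Cal A$-block having no letter over $\Delta$. Let $\beta$ be one of these; it fixes $G_x$. Similarly we may take $\alpha$ to be a twist, or $(A,g)$ with $A$ an $\Cal A$-block having no letter over $y$, or, when $x\in\hat y$, $(\{a\},g)$ with $a=y^{\pm1}$.

In the first two cases $\alpha$ and $\beta$ commute by (R2), unless $\alpha=(A,g)$, $\beta=(B,h)$ and $A$ meets $B$. But then $A\subset B$ by Lemma 7.3, so $\alpha\in\Cal A'$. In the third case $\lk y\subset\lk x$. There are then no twists with multiplier $y$, since the star of every neighbor of $y$ contains $x$. So we may take $\beta=(B,a)$, and (R4) gives $\alpha\beta\alpha^{-1}=\beta\,(B,g)$. Here $(B,g)\in W_x\cap\Cal A'$ by normality of $\Cal A'$. This proves Claim 1.

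Claim 2. The group $\tilde Q=\Cal W(\Cal A)/\Cal W(\Cal A')$ maps injectively to $Q$.

We shall repeatedly use the fact that two elements of one $W_x\cap\Cal A$, or of $P\cap\Cal A$, are equal in $\tilde Q$ as soon as they are equal in $Q$. Twists and signed permutations in $\Cal A$ fix the groups of inert vertices. Case (II) does not occur. In case (III), Lemma 7.2(3) shows that $\tilde Q$ is generated by one copy of $G_x$ for each $x\in X$. These commute by (R2), so $\tilde Q\simeq Q$.

Consider case (I). Let $N\subset\tilde Q$ be generated by the images of the $W_z\cap\Cal A$, $z\in L$. It is generated by twists from $M$ to $L$, which commute by (R2). So $N$ maps isomorphically onto $\Hom(G_M,G_L)$. It is normal by (R1) and (7.1). If $H=G_M=G_v$ with $v$ not free, then $\tilde Q=N$. Otherwise it suffices to construct a surjection $\OFR(H)\to\tilde Q/N$ that is a section of the natural map $\tilde Q/N\to\OFR(H)$.

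Let $x\in\Delta\setminus L$ and $g\in G_x$, and let $\ell$ be a symbol of $H$, where $H_i=G_{R_i}$. By (5.2), the letter $\ell\in M^{\pm1}$, or the set of letters over $R_\ell\setminus x^\star$, is the part over $\Delta$ of one $\Cal A$-block $A$ for $x$. Let $\te_\ell(g)$ be the class of $(A,g)$ in $\tilde Q/N$. If $\ell=x^{\pm1}$ or $R_\ell\subset x^\star$, there is no such block and we put $\te_\ell(g)=1$. These elements and the signed permutations of $M$ generate $\tilde Q/N$, by Lemma 7.2(3). For fixed $x$ they commute, and comparison with $\iota_g$ gives
$$
\prod_\ell\te_\ell(g)=1.\tag7.2
$$
For $g\in G_x$ and $h\in G_y$, relation (R2) and Lemma 7.3 give:
\roster
\item"($*$)" $\te_\ell(g)$ and $\te_m(h)$ commute if $x,y$ are adjacent. They also commute if $\ell\neq m$, $\ell$ does not belong to the piece of $h$, and $m$ does not belong to the piece of $g$.
\endroster
Indeed, for distinct non-adjacent $x,y$ the two blocks have disjoint non-empty parts over $\Delta$, so they are disjoint.

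By ($*$), for $\ell\neq j$ the map $\te_\ell$ extends to an anti-homomorphism on $H_j$, and the images for distinct $\ell\neq j$ commute. We extend $\te_j$ to $H_j$ by (7.2). It is a homomorphism. It kills $Z(H_j)$, because $R_j\subset x^\star$ when $x$ is central in $R_j$. The second assertion of ($*$) now holds for $g,h$ in arbitrary pieces. We check the relations of Theorem 4.1.

(F1). The signed permutations act correctly by (R1). For $g,h\in H_j$ and $\ell\neq j$, (7.2) gives
$$
\te_j(g)\te_\ell(h)\te_j(g)^{-1}=\te_\ell(g)^{-1}\te_\ell(h)\te_\ell(g)=\te_\ell(ghg^{-1}).
$$
If $h$ lies in another piece, $\te_j(g)$ commutes with $\te_m(h)$ for $m\neq j$ by ($*$), and then for $m=j$ by (7.2).

(F2) is contained in ($*$), and (F6) is (R6).

(F3). By (7.2), $\te_i(g)\te_\ell(g)$ is the product of the $\te_m(g)^{-1}$ with $m\neq i,\ell$. Each of these commutes with $\te_\ell(h)$ by ($*$).

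(F4). For $g$ in a vertex group this is (R4), since the term $(B,g)$ there lies in $\Cal A$ and induces $e_\ell(g)$. It extends to all $g$ in a piece by (F1) and (F2).

(F5). Let $E(g)$ be the product of the $\te_\ell(g)$ over $\ell\neq i,a,a^{-1}$, and define $E(a)$ likewise. By (F4) and (F2), $\te_a(g)E(a)\te_a(g)^{-1}=E(a)E(g)$. Using (7.2) twice, we get
$$
\te_i(a)\te_a(g)\te_i(a)^{-1}=E(a)^{-1}\te_a(g)E(a)=E(g)\te_a(g)=\te_i(g^{-1})\te_{a^{-1}}(g^{-1}).
$$

So $e_\ell(g)\mapsto\te_\ell(g)$ defines a surjection $\FR(H)\to\tilde Q/N$. It kills $\inn H$ by (7.2), and it is the required section.\qed
\enddemo

\demo{Proof of part (1) of the Main Theorem} Split each $G_v$ into directly indecomposable cyclic groups. By the Main Theorem of [5], $\aut G$ is generated by the labeled graph automorphisms, factor automorphisms, dominated transvections and partial conjugations of the resulting graph. The first two families, and the transvections within one $G_v$, lie in $\Lambda$. The remaining generators lie in the $W_x$. So $\Cal W\to\aut G$ is onto.

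By Lemma 7.1, $\Cal W(K)$ is generated by $P$ and all the $W_x$, so $\Cal W=\Cal W(K)\Lambda$ by (R1). Suppose that $\kappa\lambda$ maps to $1$, with $\kappa\in\Cal W(K)$ and $\lambda\in\Lambda$. Then $\lambda\in\Lambda\cap K=P$, so $\kappa\lambda\in\Cal W(K)$, and $\kappa\lambda=1$ by Theorem 7.4.

The groups $\Lambda$ and $W_x$ are finitely presented. Relations (R1) and (R2) follow from their instances on single blocks and generators. Given (R2), the instances of (R3)--(R5) for a product follow from those for its factors. Finally, (R6) is a finite list.\qed
\enddemo

\remark{Remarks 7.5}
\roster
\item The arguments of \S6 apply to every relative group $\Cal A$. Thus $\Cal A$ and $\Cal A/\inn G$ are of type $F_n$ under the hypotheses of the Finiteness Theorem, and of type $VF$ when $G\in\Cal C$.
\item The assertion that $K$ is of type $F_n$ needs the hypothesis on centers. For $G=G_w\times F(a,b)$ we have $K/\inn G\simeq Z(G_w)^2\rtimes GL_2(\Bbb Z)$ when $w$ is not free. This group is finitely generated only if $Z(G_w)$ is.
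\item Day derives his presentation from a peak reduction theorem. We neither use nor prove an analogue of that theorem, so this aspect of the conjecture in [5], \S7 is not addressed here.
\endroster
\endremark

\Refs
\ref\no1\by Y. Antol\'\i n and A. Minasyan\paper Tits alternatives for graph products\jour J. Reine Angew. Math.\vol704\yr2015\pages55--83\endref
\ref\no2\by O. Baues and F. Grunewald\paper Automorphism groups of polycyclic-by-finite groups and arithmetic groups\jour Publ. Math. IH\'ES\vol104\yr2006\pages213--268\endref
\ref\no3\by A. Borel and J.-P. Serre\paper Corners and arithmetic groups\jour Comment. Math. Helv.\vol48\yr1973\pages436--491\endref
\ref\no4\by R. Charney, J. Crisp and K. Vogtmann\paper Automorphisms of 2-dimensional right-angled Artin groups\jour Geom. Topol.\vol11\yr2007\pages2227--2264\endref
\ref\no5\by L.J. Corredor and M.A. Gutierrez\paper A generating set for the automorphism group of a graph product of abelian groups\jour Internat. J. Algebra Comput.\vol22\yr2012\finalinfo arXiv:0911.0576\endref
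\ref\no6\by M. Culler and K. Vogtmann\paper Moduli of graphs and automorphisms of free groups\jour Invent. Math.\vol84\yr1986\pages91--119\endref
\ref\no7\by M.W. Davis\paper Buildings are CAT(0)\inbook Geometry and Cohomology in Group Theory\publ Cambridge Univ. Press\yr1998\pages108--123\endref
\ref\no8\by M.B. Day\paper Peak reduction and finite presentations for automorphism groups of right-angled Artin groups\jour Geom. Topol.\vol13\yr2009\pages817--855\endref
\ref\no9\by M.B. Day and R.D. Wade\paper Relative automorphism groups of right-angled Artin groups\jour J. Topol.\vol12\yr2019\pages759--798\endref
\ref\no10\by A. Escalier and C. Horbez\paper Isomorphisms and automorphisms of graph products of groups\paperinfo arXiv:2607.22303\yr2026\endref
\ref\no11\by M. Ferov\paper On conjugacy separability of graph products of groups\jour J. Algebra\vol447\yr2016\pages135--182\endref
\ref\no12\by M. Ferov\paper Separability properties of automorphisms of graph products of groups\jour Internat. J. Algebra Comput.\vol26\yr2016\pages1--27\endref
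\ref\no13\by E. Fioravanti\paper Generators for automorphisms of special groups\paperinfo arXiv:2601.22789\yr2026\endref
\ref\no14\by D.I. Fouxe-Rabinovitch\paper \"Uber die Automorphismengruppen der freien Produkte I, II\paperinfo Mat. Sbornik 8 (1940), 265--276, and 9 (1941), 183--220\endref
\ref\no15\by A. Genevois\paper Automorphisms of graph products of groups and acylindrical hyperbolicity\jour Mem. Amer. Math. Soc.\vol301\yr2024\endref
\ref\no16\by A. Genevois and A. Martin\paper Automorphisms of graph products of groups from a geometric perspective\jour Proc. London Math. Soc.\vol119\yr2019\pages1745--1779\endref
\ref\no17\by R. Geoghegan\book Topological Methods in Group Theory\publ Springer\yr2008\endref
\ref\no18\by S.M. Gersten\paper A presentation for the special automorphism group of a free group\jour J. Pure Appl. Algebra\vol33\yr1984\pages269--279\endref
\ref\no19\by N.D. Gilbert\paper Presentations of the automorphism group of a free product\jour Proc. London Math. Soc.\vol54\yr1987\pages115--140\endref
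\ref\no20\by V. Guirardel and G. Levitt\paper The outer space of a free product\jour Proc. London Math. Soc.\vol94\yr2007\pages695--714\endref
\ref\no21\by M.R. Laurence\paper A generating set for the automorphism group of a graph group\jour J. London Math. Soc.\vol52\yr1995\pages318--334\endref
\ref\no22\by G. Levitt\paper Automorphisms of hyperbolic groups and graphs of groups\jour Geom. Dedicata\vol114\yr2005\pages49--70\endref
\ref\no23\by W. L\"uck\paper Survey on classifying spaces for families of subgroups\inbook Infinite Groups: Geometric, Combinatorial and Dynamical Aspects\publ Birkh\"auser\yr2005\pages269--322\endref
\ref\no24\by B. M\"uhlherr\paper Automorphisms of graph-universal Coxeter groups\jour J. Algebra\vol200\yr1998\pages629--649\endref
\ref\no25\by D. Segal\book Polycyclic Groups\publ Cambridge Univ. Press\yr1983\endref
\endRefs
\enddocument
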